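\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ch}{\mathcal{C}}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Matrix Chains and Connectivity of Spaces of Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Needham and Shonkwiler used symplectic geometry to show that the complex frames with a given frame operator and given vector norms form a path-connected space. We prove their theorem in full by a short argument in linear algebra. Each frame is extended to a chain of matrices, in such a way that prescribing the eigenvalues of the frame operator becomes a system of unitarily invariant quadratic equations. After two solutions are aligned by a symmetry, an explicit arc of solutions joins them. Arcs of this kind were recently used for Parseval frames by Mixon, Needham, and Shonkwiler. The proof needs no Morse theory, symplectic reduction, semialgebraic geometry, or Schur--Horn theorem.
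\end{abstract}

\maketitle

\section{Introduction}

A frame is a spanning family of vectors, used in place of a basis when it helps to encode a signal redundantly. In applications one often fixes both the length of each vector and the way the family as a whole distributes energy among directions; see~\cite{CK} for background. This paper gives an elementary proof that any two complex frames meeting the same such specification can be deformed into one another without ever violating it.

We begin with notation. Inner products are linear in the first argument, and matrices carry the inner product $\langle X,Y\rangle=\tr(XY^\ast)$. A \emph{frame} of $N$ vectors in $\C^k$ is a matrix $F=[f_1|\cdots|f_N]\in\C^{k\times N}$ of rank $k$. Its \emph{frame operator} is the positive-definite matrix $FF^\ast$, and $F$ is \emph{tight} when this is a multiple of the identity matrix $\Id_k$. For a positive-definite Hermitian $k\times k$ matrix $S$ and a vector $\vec r=(r_1,\dots,r_N)$ of nonnegative numbers, put
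\[
\F_S(\vec r)=\left\{F\in\C^{k\times N} : FF^\ast=S \text{ and } \|f_j\|^2=r_j \text{ for } j=1,\dots,N\right\}.
\]
We call $\vec r$ \emph{admissible} for $S$ when this set is nonempty. Admissibility can be expressed by majorization inequalities~\cite{CL,Horn}, but we will not need them.

The choice $S=\frac Nk\Id_k$ and $\vec r=(1,\dots,1)$ gives the \emph{finite unit norm tight frames}. Connectivity of this space was the complex case of Larson's \emph{frame homotopy conjecture}, which was recorded by Dykema and Strawn~\cite{DS} and settled by Cahill, Mixon, and Strawn~\cite{CMS} by means of eigensteps. Needham and Shonkwiler~\cite{NS} then removed all restrictions on $S$ and $\vec r$, and it is their result that we reprove.

\begin{maintheorem}[Needham and Shonkwiler]
If $S$ is a positive-definite Hermitian matrix and $\vec r$ is admissible for $S$, then $\F_S(\vec r)$ is path-connected.
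\end{maintheorem}

The proof in~\cite{NS} identifies a symplectic quotient of $\C^{k\times N}$ with a flag manifold and applies Atiyah's theorem on level sets of momentum maps~\cite{Atiyah}, which rests on Morse--Bott theory. It then uses triangulability of real algebraic sets to pass from connectivity to path-connectivity. The later extension to fusion frames~\cite{NSfusion} also relies on a connectivity theorem for momentum maps, and Mare's recent refinements~\cite{Mare} use Kirwan's Morse theory. In matrix analysis the result appears as path-connectivity of the fibers of $U\mapsto\diag(U\Lambda U^\ast)$ on the unitary group. Tam~\cite[Lemma~2.1]{Tam} obtains this form by quoting a connectivity theorem of Markus and Tam and then applying semialgebraic geometry.

The proof below replaces these general theorems by the fact that a derivative vanishes at a maximum, and it produces a path directly. It treats singular frame spaces, repeated eigenvalues, and extreme values of $\vec r$ along with all other cases.

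Two earlier ideas go into it. The first comes from the closest prior work, the paper of Mixon, Needham, and Shonkwiler on the Paulsen problem~\cite[Sections~2 and~3]{MNS}. They move one Parseval frame ($S=\Id_k$) along its symmetry orbit until it is joined to another by a great circle of Parseval frames, on which the squared norms are weighted averages of those of the two frames. They do not discuss connectivity, but the tight case of the Main Theorem follows at once from their calculation. For other $S$ the same circles fail to preserve even the eigenvalues of the frame operator. The second idea, which we take from the theory of quiver representations, is to encode those eigenvalues by a chain of rectangular matrices. Crawley-Boevey and Geiss~\cite{CBG} used such chains for Horn's problem, and an algebraic version goes back to Kraft and Procesi~\cite{KP}. Our contribution is to observe that drawing the circle in the space of chains, rather than in the space of frames, proves the theorem for every $S$.

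Section~\ref{sec:forms} contains the alignment argument, and Section~\ref{sec:tight} illustrates it on tight frames. The Main Theorem is proved in Section~\ref{sec:general}, which depends only on Section~\ref{sec:forms}. Section~\ref{sec:discussion} records what else the proof gives.

\section{A Basic Fact about Hermitian Forms}\label{sec:forms}

Let $V$ be a finite-dimensional complex inner product space, and let $G$ be a compact, path-connected group acting continuously on $V$ by unitary operators. We call a Hermitian operator $H$ on $V$ a \emph{generator} if, for each $s\in\R$, some element of $G$ acts as $e^{isH}$. Write $q_H(v)=\langle Hv,v\rangle$. By a \emph{level set} we mean the set of all solutions $v\in V$ of a family of equations
\[
q_H(v)=c_H,
\]
in which each $H$ is a generator and each $c_H$ is a real constant.

Connectivity results for such sets are well known in the theory of momentum maps (see, for example,~\cite{Sjamaar}). The one we need has a direct proof, which is the calculation of~\cite{MNS} carried out for an arbitrary unitary action. For the device of choosing an extremal point on an orbit, that paper credits Dadok~\cite[Lemma~1]{Dadok}.

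\begin{prop}\label{prop:arc}
Every nonempty $G$-invariant level set $L\subset V$ is path-connected.
\end{prop}

\begin{proof}
Let $x,y\in L$. Since the orbit $G\cdot y$ is compact, it contains a point $y'$ maximizing $\operatorname{Im}\langle y',x\rangle$. For any generator $H$ the curve $s\mapsto e^{isH}y'$ lies in this orbit, so
\[
0=\left.\frac{d}{ds}\right|_{s=0}\operatorname{Im}\langle e^{isH}y',x\rangle=\operatorname{Im}\langle iHy',x\rangle=\operatorname{Re}\langle Hy',x\rangle .
\]
Now put
\[
z_t=\sqrt{1-t}\;x+\sqrt{t}\;y',\qquad 0\le t\le 1.
\]
The cross term in the expansion of $q_H(z_t)$ is $2\sqrt{t(1-t)}\,\operatorname{Re}\langle Hy',x\rangle=0$, and therefore
\begin{equation}\label{eq:affine}
q_H(z_t)=(1-t)\,q_H(x)+t\,q_H(y')\qquad\text{for every generator } H.
\end{equation}
By invariance $G\cdot y\subset L$. Thus $x$ and $y'$ both satisfy the equations defining $L$, and by~\eqref{eq:affine} so does every $z_t$. This joins $x$ to $y'$ in $L$. Finally, $y'$ is joined to $y$ within the orbit, because $G$ is path-connected.
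\end{proof}

Our groups will be products of unitary groups $\Un(j)$ and the group $\T^N$ of diagonal unitary $N\times N$ matrices. These are compact, and they are path-connected because the eigenvalues of a unitary matrix can be moved to $1$ along the unit circle while its eigenvectors are held fixed.

\section{Tight Frames}\label{sec:tight}

Before treating general $S$, we show how Proposition~\ref{prop:arc} applies to tight frames. This case includes the complex frame homotopy conjecture, and as explained above it is implicit in~\cite{MNS}.

\begin{thm}\label{thm:tight}
If $S$ is a positive multiple of $\Id_k$ and $\vec r$ is admissible for $S$, then $\F_S(\vec r)$ is path-connected.
\end{thm}

\begin{proof}
Let $\Un(k)\times\T^N$ act on $\C^{k\times N}$ by $(U,D)\cdot F=UFD^\ast$. If $B$ is Hermitian and $\Delta$ is real and diagonal, then $H(F)=BF-F\Delta$ is a generator, since $(e^{isB},e^{is\Delta})$ acts as $e^{isH}$. Its form is
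\[
q_H(F)=\tr(BFF^\ast)-\sum_{j=1}^N\Delta_{jj}\|f_j\|^2 .
\]
Prescribing these numbers for all $B$ and $\Delta$ is the same as prescribing $FF^\ast$ and the column norms, so $\F_S(\vec r)$ is a level set. The action preserves column norms and replaces the frame operator $S$ by $USU^\ast=S$. Hence $\F_S(\vec r)$ is invariant, and Proposition~\ref{prop:arc} applies.
\end{proof}

\section{The General Case}\label{sec:general}

When $S$ is not scalar, $\F_S(\vec r)$ is still a level set, but it is no longer invariant. Prescribing only the eigenvalues of $FF^\ast$ restores invariance, but this condition is not quadratic in $F$. We obtain both properties at once by adding variables. There are three steps: (i) to express the eigenvalue condition by quadratic equations on a chain of matrices; (ii) to apply Proposition~\ref{prop:arc} to these equations; and (iii) to rotate the resulting path of frames so that its frame operator is constant.

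For $U\in\Un(k)$, the map $F\mapsto UF$ is a homeomorphism from $\F_S(\vec r)$ to $\F_{USU^\ast}(\vec r)$. We may therefore assume from now on that
\[
S=\diag(\lambda_1,\dots,\lambda_k),\qquad \lambda_1\ge\dots\ge\lambda_k,
\]
and we set $\lambda_{k+1}=0$.

\subsection{Chains of Matrices}

A \emph{chain} is a tuple $A=(A_1,\dots,A_k)$ with $A_j\in\C^{j\times(j+1)}$ for $j<k$ and $A_k\in\C^{k\times N}$. The last matrix plays the role of the frame. With the convention $A_0^\ast A_0=0$, consider the equations
\begin{equation}\label{eq:chain}
A_jA_j^\ast-A_{j-1}^\ast A_{j-1}=(\lambda_j-\lambda_{j+1})\,\Id_j,\qquad j=1,\dots,k.
\end{equation}
As in the definition of a tight frame, each right-hand side is a scalar matrix.

\begin{lem}\label{lem:chain}
\textup{(a)} If a chain $A$ satisfies~\eqref{eq:chain}, then $A_kA_k^\ast$ has eigenvalues $\lambda_1,\dots,\lambda_k$, counted with multiplicity.

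\textup{(b)} Every $F\in\C^{k\times N}$ with $FF^\ast=S$ is the last matrix of a chain satisfying~\eqref{eq:chain}.
\end{lem}

\begin{proof}
(a) We show by induction that $A_jA_j^\ast$ has eigenvalues $\lambda_1-\lambda_{j+1},\dots,\lambda_j-\lambda_{j+1}$. For $j=1$ this is the first equation in~\eqref{eq:chain}. For $j>1$ the matrix $A_{j-1}$ has size $(j-1)\times j$, so the eigenvalues of $A_{j-1}^\ast A_{j-1}$ are those of $A_{j-1}A_{j-1}^\ast$ together with one extra zero:
\[
\lambda_1-\lambda_j,\ \dots,\ \lambda_{j-1}-\lambda_j,\ 0 .
\]
By~\eqref{eq:chain}, adding $\lambda_j-\lambda_{j+1}$ to each of these gives the eigenvalues of $A_jA_j^\ast$. This completes the induction, and the case $j=k$ is the claim.

(b) Take $A_k=F$, and for $j<k$ let $A_j$ be the following diagonal matrix with a zero column appended:
\[
A_j=\Big[\,\diag\big(\sqrt{\lambda_1-\lambda_{j+1}},\dots,\sqrt{\lambda_j-\lambda_{j+1}}\,\big)\ \Big|\ 0\,\Big].
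\]
Write $S_j=\diag(\lambda_1,\dots,\lambda_j)$. For all $j=1,\dots,k$ we have $A_jA_j^\ast=S_j-\lambda_{j+1}\Id_j$ and $A_{j-1}^\ast A_{j-1}=S_j-\lambda_j\Id_j$. Subtracting gives~\eqref{eq:chain}.
\end{proof}

\subsection{Connectivity of the Space of Chains}

Let $\Ch_S(\vec r)$ be the set of chains that satisfy~\eqref{eq:chain} and whose last matrix has squared column norms $r_1,\dots,r_N$.

\begin{prop}\label{prop:chains}
If $\Ch_S(\vec r)$ is nonempty, then it is path-connected.
\end{prop}

\begin{proof}
Let $V$ be the vector space of all chains, with inner product $\langle A,A'\rangle=\sum_j\langle A_j,A_j'\rangle$. The group $G=\Un(1)\times\dots\times\Un(k)\times\T^N$ acts unitarily on $V$ by
\[
(U_1,\dots,U_{k+1})\cdot A=(U_1A_1U_2^\ast,\ \dots,\ U_kA_kU_{k+1}^\ast).
\]
This action conjugates the left-hand side of the $j$th equation in~\eqref{eq:chain} by $U_j$, so it preserves the equations. It also preserves the column norms of $A_k$, because $U_{k+1}$ is diagonal. Thus $\Ch_S(\vec r)$ is $G$-invariant.

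Let $B_j$ be a Hermitian $j\times j$ matrix for each $j\le k$, and let $B_{k+1}$ be a real diagonal $N\times N$ matrix. The Hermitian operator $H$ on $V$ given by $(HA)_j=B_jA_j-A_jB_{j+1}$ is a generator, since $(e^{isB_1},\dots,e^{isB_{k+1}})$ acts as $e^{isH}$. By cyclicity of the trace,
\[
q_H(A)=\sum_{j=1}^k\tr\Big(B_j\big(A_jA_j^\ast-A_{j-1}^\ast A_{j-1}\big)\Big)-\tr\big(B_{k+1}A_k^\ast A_k\big).
\]
A Hermitian matrix $M$ is determined by the numbers $\tr(BM)$ with $B$ Hermitian. Prescribing $q_H(A)$ for all $B_1,\dots,B_{k+1}$ is therefore the same as prescribing the left-hand sides of~\eqref{eq:chain} and the diagonal of $A_k^\ast A_k$, which lists the squared column norms of $A_k$. So $\Ch_S(\vec r)$ is a level set, and Proposition~\ref{prop:arc} applies.
\end{proof}

\subsection{Proof of the Main Theorem}

The last step, which also ends the proof in~\cite{NS}, is to choose eigenvectors continuously along a loop. This is standard (compare~\cite[Chapter~II, \S4]{Kato}), and we include a proof for completeness.

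\begin{lem}\label{lem:loop}
Let $(M_t)_{0\le t\le1}$ be a continuous path of Hermitian matrices, all with the same eigenvalues and multiplicities, such that $M_0=M_1=S$. Then there is a continuous path $W_t$ in $\Un(k)$ with $W_0=W_1=\Id_k$ and $M_t=W_tSW_t^\ast$.
\end{lem}

\begin{proof}
Fix an eigenvalue $\lambda$, of multiplicity $m$. The orthogonal projection $P_t$ onto the $\lambda$-eigenspace of $M_t$ is a fixed polynomial in $M_t$, so it is continuous in $t$. Cut $[0,1]$ into finitely many intervals $[a,b]$ on each of which $\|P_t-P_a\|<1$ in operator norm, so that $P_t$ is injective on the range of $P_a$.

Choose a $k\times m$ matrix $E_0$ whose columns are an orthonormal basis of the range of $P_0$. On each interval $[a,b]$ in turn, define $E_t$ by applying Gram--Schmidt to the columns of $P_tE_a$. This gives a continuously varying orthonormal basis of the range of $P_t$. Since $P_1=P_0$, we have $E_1Q=E_0$ for some $Q\in\Un(m)$. After multiplying $E_t$ on the right by a path from $\Id_m$ to $Q$ in $\Un(m)$, we may assume $E_1=E_0$. Now let $W_t$ be the sum of the matrices $E_tE_0^\ast$ over the distinct eigenvalues.
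\end{proof}

\begin{maintheorem}
If $S$ is a positive-definite Hermitian matrix and $\vec r$ is admissible for $S$, then $\F_S(\vec r)$ is path-connected.
\end{maintheorem}

\begin{proof}
Let $F_0,F_1\in\F_S(\vec r)$. By Lemma~\ref{lem:chain}(b) they are the last matrices of two chains in $\Ch_S(\vec r)$, and by Proposition~\ref{prop:chains} these chains are joined by a path in $\Ch_S(\vec r)$. The last matrix $Z_t$ of this path runs from $F_0$ to $F_1$ and always has squared column norms $\vec r$. By Lemma~\ref{lem:chain}(a), the loop $M_t=Z_tZ_t^\ast$ satisfies the hypotheses of Lemma~\ref{lem:loop}. With $W_t$ as in that lemma, $F_t=W_t^\ast Z_t$ has the same endpoints and column norms as $Z_t$, and $F_tF_t^\ast=W_t^\ast M_tW_t=S$. Hence $F_t$ joins $F_0$ to $F_1$ in $\F_S(\vec r)$.
\end{proof}

\section{Discussion}\label{sec:discussion}

The identity~\eqref{eq:affine} does not require $x$ and $y$ to lie in a common level set, so the same proof also joins frames whose norms differ.

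\begin{prop}\label{prop:interpolate}
Any $F_0\in\F_S(\vec r_0)$ and $F_1\in\F_S(\vec r_1)$ are joined by a continuous path with $F_t\in\F_S\big((1-t)\vec r_0+t\vec r_1\big)$ for all $t\in[0,1]$.
\end{prop}

\begin{proof}
Extend $F_0$ and $F_1$ to chains $x$ and $y$ satisfying~\eqref{eq:chain}. Using the action from Proposition~\ref{prop:chains}, define $y'=g\cdot y$ and $z_t$ as in the proof of Proposition~\ref{prop:arc}. By~\eqref{eq:affine}, the chain $z_t$ satisfies~\eqref{eq:chain} and its last matrix has squared column norms $(1-t)\vec r_0+t\vec r_1$. If $g_t$ is a path in $G$ from the identity to $g$, then $g_t^{-1}\cdot z_t$ has the same two properties and runs from $x$ to $y$. Take its last matrix and correct it by Lemma~\ref{lem:loop} as before.
\end{proof}

In particular, the admissible vectors for $S$ form a convex set. Permuting the columns of $[\,S^{1/2}\,|\,0\,]$ shows that this set contains every rearrangement of $(\lambda_1,\dots,\lambda_k,0,\dots,0)$, so it contains their convex hull. Thus the existence half of the Schur--Horn theorem~\cite{Horn} for Hermitian matrices is a consequence of the argument.

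Next, take $k=N$ and write $F_t=S^{1/2}U_t^\ast$. Proposition~\ref{prop:interpolate} then says that any two unitary matrices are joined by a unitary path $U_t$ along which the diagonal of $U_tSU_t^\ast$ is an affine function of $t$. Adding a multiple of the identity extends this to every real diagonal $S$. The existence of such paths was a question of Au-Yeung, which Tam~\cite[Corollary~2.5]{Tam} recently answered using connectivity of the fibers, an openness estimate, and a semialgebraic selection theorem. Tam's theorem also lifts arbitrary semialgebraic paths of diagonals, which we do not address.

Complex scalars are essential in Proposition~\ref{prop:arc}, where the factor $i$ turns the derivative of $\operatorname{Im}\langle y',x\rangle$ into the cross term of $q_H$. Over $\R$ the theorem itself is false, as the orthonormal bases of $\R^k$ already show. For conditions under which real frame spaces are connected, see~\cite{CMS,Mare}.

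\end{document}
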